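\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\bdy}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Straight Triangulations Need Not Be 1--Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulation of a closed hyperbolic 3--manifold is straight if its tetrahedra are geodesic. Rubinstein asked whether straight triangulations with one vertex always exist, and whether they are 1--efficient. We show that they need not be 1--efficient, even when they are dual to a Dirichlet domain. Given $m\ge 2$ and $r\ge 1$, we construct hyperbolic homology spheres whose Delaunay triangulations, for an open set of base points, contain $r$ normal tori, none of them edge-linking. Each torus bounds a solid torus in which every edge has winding number divisible by $m$. We also include a short proof that every closed, orientable, hyperbolic 3--manifold has a straight triangulation with one vertex.
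\end{abstract}

\maketitle

\section{Introduction}

The normal surfaces of a triangulation behave much like the stable minimal surfaces of a Riemannian metric. A hyperbolic metric has no stable minimal spheres or tori, so one may hope that a triangulation built from such a metric has only those normal spheres and tori that cannot be avoided. For manifolds with cusps this is true. The dihedral angles of a geometric ideal triangulation form an angle structure. A Gauss--Bonnet argument of Casson then shows that there are no normal spheres and that every normal torus is vertex-linking; see \cite{Lac,KR}. This property, 1--efficiency, is exactly what is needed for the 3D--index to converge \cite{GHRS}.

In a one-vertex triangulation of a closed manifold the unavoidable surfaces are the sphere about the vertex and the tori about the edges. Jaco and Rubinstein call the triangulation 0--efficient if it has no other normal sphere \cite{JR0}, and 1--efficient if, in addition, all of its normal tori are edge-linking \cite{JRL}. The closed counterpart of a geometric ideal triangulation is a straight one-vertex triangulation, whose edges are geodesic loops with a corner at the vertex. In Problem 13 of his list \cite{Rub}, Rubinstein asks whether every closed hyperbolic 3--manifold has such a triangulation, and whether these triangulations are 1--efficient. The purpose of this paper is to answer the second question, in the negative.

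In Section 3 we discuss the Delaunay triangulations dual to Dirichlet domains. These are the most natural straight triangulations, and our examples are among them. Theorem \ref{thm:exist} says that they exist for almost every base point, so the answer to the first question is yes. We do not claim this as new. J{\o}rgensen and Marden \cite{JM} asserted that generic Dirichlet domains are simple, and D\'iaz and Ushijima \cite{DU} found a gap in the argument. Kapovich \cite{Kap}, using the work of Drumm and Poritz \cite{DP} on cyclic groups, proved simplicity along the edges of the Dirichlet tiling, and Theorem \ref{thm:exist} follows from this. Cut loci are also used in \cite{HRST} to construct triangulations with essential edges. We give a short direct proof of what we need, followed by tests for deciding whether a given geodesic loop is an edge.

In Section 4 we use an edge as a barrier, as in \cite{JR0}, to turn any solid torus containing the edge into one with normal boundary.

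Section 5 contains the examples. The idea is that a geodesic loop with a corner can wind $m$ times around a closed geodesic. We arrange for such a loop to be a Delaunay edge, while other lifts of the base point prevent the loops that wind $k$ times from being edges unless $m$ divides $k$. The solid torus about the closed geodesic then has a normal boundary that cannot be edge-linking. We first build this configuration in a hyperbolic handlebody, and then move it into closed manifolds using a theorem of Purcell and Souto \cite{PS}. The precise statement is Theorem \ref{thm:main}.

\section{Triangulations}

All 3--manifolds are orientable. Triangulations and normal surfaces are as in \cite{JR0}. In particular, a triangulation is a collection of tetrahedra with face identifications, and need not be a simplicial complex. If there is just one vertex $v$, then every edge is an embedded loop based at $v$.

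\begin{defn}
Suppose $\T$ is a one-vertex triangulation of a closed 3--manifold. A normal torus is \emph{thin edge-linking} if it bounds a small regular neighborhood of an edge. It is \emph{thick edge-linking} if it bounds a small regular neighborhood of a subcomplex that is a layered solid torus. We say $\T$ is \emph{1--efficient} if every normal sphere is vertex-linking and every normal torus is thin or thick edge-linking.
\end{defn}

See \cite{JRL} for layered solid tori. We use only the following consequence of the definition.

\begin{itemize}
\item[($*$)] An edge-linking torus bounds a submanifold $Y$ containing $v$ such that $\pi_1(Y,v)$ is generated by the edges that lie in $Y$.
\end{itemize}

The frontier of a regular neighborhood of any subcomplex has property ($*$), and so does the boundary of any solid torus having an edge as its core. Our tori fail ($*$). Hence they remain counterexamples if ``edge-linking'' is widened in either of these ways.

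A triangulation of a closed hyperbolic 3--manifold $M=\Hy/\Gamma$ is \emph{straight} if it lifts to a decomposition of $\Hy$ into nondegenerate geodesic tetrahedra.

We recall two results on geometric limits.

\begin{thm}[Purcell--Souto \cite{PS}]\label{thm:PS}
Suppose $N$ is a complete hyperbolic 3--manifold that has finitely generated fundamental group, has one end, and is homeomorphic to a submanifold of $S^3$. Then $N$ is a geometric limit of hyperbolic knot complements in $S^3$.
\end{thm}

\begin{thm}[Thurston \cite{Th}]\label{thm:Th}
If $K\subset S^3$ is a hyperbolic knot, then the $1/n$--surgeries on $K$ are hyperbolic for large $n$ and converge geometrically to $S^3\setminus K$.
\end{thm}

By a diagonal argument, every complete hyperbolic structure on an open handlebody is therefore a geometric limit of closed hyperbolic integer homology spheres.

Suppose $M_i$ converges geometrically to $N$. Then we may write $M_i=\Hy/\Gamma_i$ and $N=\Hy/H$ so that the following hold; see \cite[Chapter E]{BP}.

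\begin{itemize}
\item[(G1)] Each $\gamma\in H$ is the limit of a sequence $\gamma_i\in\Gamma_i$, which is unique for large $i$. Suppose $p_i\to p$ and $B\subset\Hy$ is compact. Then for large $i$, every point of $\Gamma_ip_i$ in $B$ is one of the points $\gamma_ip_i$ with $\gamma p\in B$.
\item[(G2)] For each compact, connected submanifold $Y\subset N$ and all large $i$, there are embeddings $Y\to M_i$. They have lifts to $\Hy$ that converge smoothly to the identity on compact sets.
\end{itemize}

\section{Delaunay triangulations}

\subsection{Coordinates}
We use the hyperboloid model in $\mathbb R^2\oplus\mathbb C$, with the form
\[
x\cdot y=x_0y_0-x_1y_1-\operatorname{Re}(x_2\overline{y_2}),
\]
so that $\cosh d(x,y)=x\cdot y$ for $x,y\in\Hy$. Call a vector $w$ \emph{positive} if $w_0>0$ and $w\cdot w>0$. The positive vectors form an open set, and $o\cdot w>0$ whenever $o\in\Hy$ and $w$ is positive.

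Let $u(s)=(\cosh s,\sinh s)$. Cylindrical coordinates about the geodesic $A=\{x_2=0\}$ are given by
\[
[t,s,\phi]=\bigl(\cosh t\;u(s),\ \sinh t\;e^{i\phi}\bigr),
\]
where $t$ is the distance to $A$. We have
\begin{equation}\label{eq:dist}
[t,s,\phi]\cdot[t',s',\phi']=\cosh t\cosh t'\cosh(s-s')-\sinh t\sinh t'\cos(\phi-\phi').
\end{equation}
The loxodromic with axis $A$, translation length $\tau$ and rotation angle $\theta$ sends $[t,s,\phi]$ to $[t,s+\tau,\phi+\theta]$. The points $x_k=[t,k\tau,k\theta]$ of one of its orbits satisfy
\begin{equation}\label{eq:sum}
x_j+x_k=2\Bigl(\cosh t\,\cosh\tfrac{(k-j)\tau}{2}\;u\bigl(\tfrac{(j+k)\tau}{2}\bigr),\ \sinh t\,\cos\tfrac{(k-j)\theta}{2}\;e^{i(j+k)\theta/2}\Bigr).
\end{equation}

\subsection{Existence}
Suppose $M=\Hy/\Gamma$ is closed and $p\in\Hy$. For $o\in\Hy$, let $\sigma(o)$ be the convex hull in $\Hy$ of the points of $\Gamma p$ that are nearest to $o$. These points are the vertices of $\sigma(o)$. The polyhedra $\sigma(o)$ are the cells of a locally finite, $\Gamma$--invariant, face-to-face decomposition of $\Hy$, dual to the tiling by Dirichlet domains \cite{NP,DeB}. It is called the \emph{Delaunay decomposition}.

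\begin{defn}
A \emph{Delaunay triangulation} of $M$ is the quotient of a $\Gamma$--invariant subdivision of the Delaunay decomposition into nondegenerate geodesic tetrahedra, without new vertices.
\end{defn}

Such a triangulation is straight, and its only vertex is the image of $p$.

The vertices of a 2--cell $\sigma(o)$ lie in a linear 3--space and in a level set of $x\mapsto o\cdot x$. Hence they are the vertices of a convex polygon in an affine 2--plane of $\mathbb R^2\oplus\mathbb C$. We show that for generic $p$ this polygon is a triangle.

\begin{lem}\label{lem:four}
Suppose $\gamma_1,\dots,\gamma_4$ are distinct elements of $\Gamma$, and $\gamma_1p,\dots,\gamma_4p$ lie in an affine 2--plane for a set of $p\in\Hy$ of positive measure. Then the elements $\gamma_1^{-1}\gamma_j$ lie in a common cyclic subgroup.
\end{lem}

\begin{proof}
The linear dependence of the three vectors $(\gamma_j-\gamma_1)p$ is expressed by homogeneous polynomial equations in $p$. By hypothesis these hold on a cone of positive measure, so they hold for all vectors. Apply this to light-like vectors. If $\xi\in\bdy\Hy$ and the four points $\gamma_j\xi$ are distinct, it follows that they lie on a circle. Their cross-ratio is thus a rational function of $\xi$ that takes only real values, and so it is a constant $\kappa$. Since the four points are distinct for generic $\xi$, we have $\kappa\notin\{0,1,\infty\}$.

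Let $\xi$ be a fixed point of $\gamma_1^{-1}\gamma_2$, so that $\gamma_1\xi=\gamma_2\xi$. If no three of the points $\gamma_j\xi$ were equal, the cross-ratio would be continuous at $\xi$ with value $0$, $1$ or $\infty$. So after renumbering we may assume that $\gamma_1^{-1}\gamma_3$ also fixes $\xi$. In the same way, a fixed point of $\gamma_1^{-1}\gamma_4$ is fixed by $\gamma_1^{-1}\gamma_2$ or by $\gamma_1^{-1}\gamma_3$. Nontrivial elements of $\Gamma$ with a common fixed point have the same axis, and the stabilizer of an axis is cyclic.
\end{proof}

\begin{lem}\label{lem:cyclic}
A 2--cell of the Delaunay decomposition whose vertices lie in one orbit of a cyclic subgroup of $\Gamma$ is a triangle.
\end{lem}

\begin{proof}
Choose coordinates in which the orbit consists of the points $x_k=[t,k\tau,k\theta]$. Let the cell be $\sigma(o)$, with vertices $x_k$ for $k\in S$, and let $P$ be the affine polygon that they span. For $n\in\mathbb Z$, the half-turn
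\[
R_n[t,s,\phi]=[t,n\tau-s,n\theta-\phi]
\]
sends $x_k$ to $x_{n-k}$.

Suppose $x_j$ and $x_k$ are the ends of a diagonal of $P$, and let $n=j+k$. The function $l\mapsto (R_no)\cdot x_l$ on $\mathbb Z$ attains its minimum exactly on $n-S$, and this set contains $j$ and $k$. So the linear function $x\mapsto(R_no)\cdot x$ attains its minimum over $P$ at an interior point, and is constant on $P$. This gives $S\subset n-S$, and hence $S=n-S$.

A finite set of integers has at most one center of symmetry, so all diagonals give the same $n$. In particular, no two diagonals share an end. If $P$ is not a triangle, it is therefore a quadrilateral, with diagonals $\{j,n-j\}$ and $\{l,n-l\}$. The map $R_n$ reverses both diagonals, so they cross at their midpoints and $x_j+x_{n-j}=x_l+x_{n-l}$. By \eqref{eq:sum} we get $|n-2j|=|n-2l|$. Then the two diagonals coincide, a contradiction.
\end{proof}

\begin{thm}\label{thm:exist}
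Suppose $M$ is a closed, orientable, hyperbolic 3--manifold. Almost every point of $M$ is the vertex of a Delaunay triangulation. In particular, $M$ has a straight one-vertex triangulation.
\end{thm}

\begin{proof}
There are countably many quadruples in $\Gamma$. By Lemma \ref{lem:four}, for almost every $p$ any four vertices of a 2--cell lie in one orbit of a maximal cyclic subgroup. Two of the four points determine this subgroup. So if the cell has four or more vertices, they all lie in one such orbit, contrary to Lemma \ref{lem:cyclic}. Thus every 2--cell is a triangle.

Since $\Gamma$ is torsion-free, it acts freely on the cells. Choose one 3--cell in each orbit and cone it from one of its vertices. This divides it into nondegenerate tetrahedra and does not subdivide its faces. Translating by $\Gamma$ gives the triangulation.
\end{proof}

\subsection{Recognizing edges}
We write $xy$ for the geodesic segment from $x$ to $y$. We call it an edge of $\T$ if it is a lift of an edge.

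\begin{lem}\label{lem:edges}
Suppose $\T$ is a Delaunay triangulation determined by $\Gamma p$, and $x,y$ are distinct points of $\Gamma p$.
\begin{enumerate}
\item[(a)] If some closed ball has $x$ and $y$ on its boundary and contains no other point of $\Gamma p$, then $xy$ is an edge.
\item[(b)] If $\frac12(x+y)-z$ is positive for some convex combination $z$ of the vectors in $\Gamma p$, then $xy$ is not an edge.
\item[(c)] Suppose $y=g^{\pm k}x$, where $k\ge2$ and $g\in\Gamma$ has translation length $\tau$. If $\sinh(\tau/2)\sinh((k-1)\tau/2)\ge1$, then $xy$ is not an edge.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the segment is a 1--cell of the Delaunay decomposition.

If $xy$ is an edge, then $x$ and $y$ are vertices of some $\sigma(o)$. Hence $o\cdot x=o\cdot y\le o\cdot z$ for every convex combination $z$ of orbit points. This proves (b).

For (c), choose coordinates with $x=x_0$ and $y=x_k$ as in \eqref{eq:sum}. The $\mathbb R^2$--component of $(x_0+x_k)-(x_1+x_{k-1})$ is
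\[
4\cosh t\,\sinh(\tau/2)\sinh((k-1)\tau/2)\;u(k\tau/2),
\]
and its $\mathbb C$--component has modulus at most $4\sinh t<4\cosh t$. So this vector is positive, and (b) applies with $z=\frac12(x_1+x_{k-1})$.
\end{proof}

\section{Normal tori about an edge}

The next lemma is an application of the barrier method of \cite[Section 3]{JR0}.

\begin{lem}\label{lem:normal}
Suppose $\T$ is a one-vertex triangulation of a closed hyperbolic 3--manifold $M$, and $e$ is an edge that is not null-homotopic. If $Y\subset M$ is a solid torus containing $e$ in its interior, then an ambient isotopy that is fixed on $e$ takes $\bdy Y$ to a normal torus.
\end{lem}

\begin{proof}
Let $X=M\setminus e$. A sphere in $X$ bounds a ball in $M$, and this ball cannot contain $e$. So $X$ is irreducible.

We claim that $\bdy Y$ is incompressible in $X$. A compressing disk inside $Y$ is a meridian disk that misses $e$, and it would place $e$ in a ball. If $D$ is a compressing disk outside $Y$, then a regular neighborhood of $Y\cup D$ is bounded by a sphere, and this sphere bounds a ball in $M$. If the ball contains $Y$, then $e$ is null-homotopic. If it does not, then $\pi_1M$ is a quotient of $\pi_1Y$ and so is cyclic. Both are impossible.

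Now apply Haken's normalization procedure to $\bdy Y$. Its steps are of two kinds. The first kind compresses the surface along a disk in the interior of a face or of a tetrahedron. The second kind is an isotopy along a disk that meets the 1--skeleton only in an arc of an edge, with both ends of the arc on the surface. The surface misses $e$, so neither kind of disk meets $e$, and the surface continues to miss $e$ after each step. By incompressibility, each compression splits off a sphere, which we discard. By irreducibility, the remaining torus is isotopic in $X$ to the previous one. The procedure therefore ends at a normal torus that is isotopic to $\bdy Y$ in $X$. The isotopy extends to an ambient isotopy with compact support in $X$.
\end{proof}

\section{Examples that are not 1--efficient}

Fix integers $m\ge2$ and $r\ge1$. We construct a hyperbolic handlebody with a base point, and then state and prove the main theorem.

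\medskip\noindent{\bf Step 1.} Choose a configuration of points.

Set
\[
\theta=\frac{2\pi}{m},\qquad c=\cos\frac{\theta}{r+1},\qquad \ve=\frac{1-c}{4}.
\]
Note that $0\le\cos(\pi/m)\le c<1$. Choose $\tau>0$ and $a>0$ with
\begin{equation}\label{eq:const}
e^{m\tau/2}<1+\ve,\qquad \tanh^2a>1-\ve .
\end{equation}
Let $g$ be the loxodromic with axis $A$, translation length $\tau$ and rotation angle $\theta$.

There is one more parameter $L$, which will be taken large. Define $L_0$ by $\cosh L_0=\frac12\cosh L$, and assume $L_0\ge a$. Set $L_1=\dots=L_r=L$. For $0\le j\le r$ and $k\in\mathbb Z$, let
\[
\phi_j=\frac{j\theta}{r+1},\qquad x_{j,k}=[L_j,\ k\tau,\ \phi_j+k\theta]=g^kx_{j,0}.
\]
The points with $j\ge1$ will be the ends of our edges. The points $x_{0,k}$ are closer to $A$, and their role is to block the edges that we do not want.

\medskip\noindent{\bf Step 2.} Verify two inequalities.

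\begin{lem}\label{lem:block}
Suppose $1\le j\le r$ and $m$ does not divide $k$. There is a convex combination $z$ of finitely many of the $x_{0,l}$ such that $\frac12(x_{j,0}+x_{j,k})-z$ is positive.
\end{lem}

\begin{proof}
The $\mathbb C$--component of $\frac12(x_{j,0}+x_{j,k})$ is $\zeta\sinh L$, where
\[
|\zeta|=|\cos(k\pi/m)|\le\cos(\pi/m).
\]
The convex hull of the $m$th roots of unity contains the closed disk of radius $\cos(\pi/m)$ about $0$. For $m=2$ this disk is a point. Hence $\zeta=\sum c_le^{il\theta}$ is a convex combination in which $l$ runs over $m$ consecutive integers with $|l-k/2|\le m/2$.

Let $z=\sum c_lx_{0,l}$. Let $w$ be the vector obtained from $\frac12(x_{j,0}+x_{j,k})-z$ by dividing by $\cosh L$ and translating along $A$ by $-k\tau/2$. With $s_l=(l-k/2)\tau$, we have
\[
w_0=\cosh\tfrac{k\tau}{2}-\tfrac12\sum c_l\cosh s_l,\qquad
w_1=-\tfrac12\sum c_l\sinh s_l,
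\]
\[
w_2=\bigl(\tanh L-\tfrac12\tanh L_0\bigr)\zeta .
\]
Now $|s_l|\le m\tau/2$ and $\tanh L_0\ge\tanh a>1-\ve$. So \eqref{eq:const} gives
\[
w_0-|w_1|\ \ge\ 1-\tfrac12e^{m\tau/2}\ >\ \tfrac12(1-\ve),\qquad |w_2|\le\tfrac c2(1+\ve).
\]
Finally, $1-\ve>c(1+\ve)$ because $1-c=4\ve$. Thus $w_0>|w_1|+|w_2|$, and $w$ is positive.
\end{proof}

For $1\le j\le r$, let $o_j=[a,\ m\tau/2,\ \phi_j]$. Let $B_j$ be the closed ball with center $o_j$ whose boundary passes through $x_{j,0}$.

\begin{lem}\label{lem:ball}
The point $x_{j,m}$ lies on $\bdy B_j$. No point $x_{j',k}$ other than $x_{j,0}$ and $x_{j,m}$ lies in $B_j$.
\end{lem}

\begin{proof}
By \eqref{eq:dist}, the quantity $(o_j\cdot x_{j',k})/(\cosh a\cosh L)$ equals
\[
\frac{\cosh L_{j'}}{\cosh L}\Bigl(\cosh\bigl((k-\tfrac m2)\tau\bigr)-\tanh a\,\tanh L_{j'}\,\cos(\phi_{j'}+k\theta-\phi_j)\Bigr).
\]
If $j'=j$ and $m$ divides $k$, this is $\cosh((k-\frac m2)\tau)-\tanh a\tanh L$. Among these $k$ it is least exactly for $k=0$ and $k=m$, and there it is less than $(1+\ve)-(1-\ve)=2\ve$. In every other case the angle $\phi_{j'}+k\theta-\phi_j$ is a multiple of $\theta/(r+1)$ that is nonzero modulo $2\pi$. Its cosine is then at most $c$, and the quantity is at least $\frac12(1-c)=2\ve$.
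\end{proof}

\medskip\noindent{\bf Step 3.} Build a handlebody in which the $x_{j,k}$ are lifts of one point.

We glue together two pieces. For the first, choose $r+1$ distinct geodesic rays from a point $b$ of hyperbolic space. Choose $\ell$ so large that the planes perpendicular to these rays at distance $\ell$ from $b$ cut off half-spaces $E_0,\dots,E_r$ that are disjoint, also at infinity. Let $C$ be the complement of the interiors of the $E_j$. We call $b$ the center of $C$. The number $\ell$ does not depend on $L$.

For the second piece, let $f_j=[L_j-\ell,0,\phi_j]$. Let $V_j$ be the closed half-space that does not meet $A$ and whose boundary is perpendicular, at $f_j$, to the ray from $A$ through $f_j$. As $L\to\infty$, the $V_j$ shrink to distinct points at infinity of the plane $s=0$. So for large $L$ they lie in the slab $|s|<\tau/2$, and the half-spaces $g^kV_j$ are pairwise disjoint. Moreover, the least distance $\rho$ between two of these half-spaces tends to infinity with $L$. Let
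\[
W=\Hy\setminus\bigcup_{j,k}\inte\,(g^kV_j).
\]

Glue $C$ to $W/\langle g\rangle$ by isometries $\bdy E_j\to\bdy V_j$ that are compatible with orientations and take the point where the $j$th ray meets $\bdy E_j$ to $f_j$. The boundary planes of each piece are a definite distance apart, so the result is a complete hyperbolic 3--manifold $N=\Hy/H$. After adding their boundaries at infinity, the two pieces become a ball and a solid torus, glued along $r+1$ disks. Hence $N$ is an open handlebody of genus $r+1$.

Identify the universal cover of $N$ with $\Hy$ so that $W$ is one of the lifts of the second piece. Then $g\in H$, and the copy of $C$ attached along $g^k\bdy V_j$ has its center at $x_{j,k}$. Let $p$ be a lift of $b$, so that all of the $x_{j,k}$ belong to $Hp$.

\medskip\noindent{\bf Step 4.} Keep the rest of the orbit out of the balls $B_j$.

\begin{lem}\label{lem:far}
If $L$ is large enough, then $B_j\cap Hp=\{x_{j,0},x_{j,m}\}$ for $1\le j\le r$.
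\end{lem}

\begin{proof}
A geodesic joining two points of $Hp$ crosses a copy of $W$ from one boundary plane to another. So distinct points of $Hp$ are at least $\rho$ apart.

Suppose $y\in Hp$ is not one of the points $x_{j',k}$. It lies in one of the half-spaces $g^kV_{j'}$. Let $f=g^kf_{j'}$ and $\lambda=L_{j'}-\ell$. Since $d(f,x_{j',k})=\ell$, we have $d(y,f)\ge\rho-\ell$. Rotate and translate about $A$ so that $f=[\lambda,0,0]$. The half-space is then given by $\cosh\lambda\,\operatorname{Re}y_2-\sinh\lambda\;y_0\ge0$, and
\[
\operatorname{Re}y_2=\sinh\lambda\;(y\cdot f)+\cosh\lambda\,\bigl(\cosh\lambda\,\operatorname{Re}y_2-\sinh\lambda\;y_0\bigr).
\]
It follows that, for large $L$,
\[
\sinh d(y,A)=|y_2|\ \ge\ \sinh(L_0-\ell)\cosh(\rho-\ell).
\]

On the other hand, $B_j$ has radius at most $a+m\tau/2+L$, and so it lies within distance $L+2a+m\tau/2$ of $A$. As $L\to\infty$, the difference $L-L_0$ stays bounded and $\rho\to\infty$. Hence for large $L$ no such $y$ lies in $B_j$. Lemma \ref{lem:ball} accounts for the remaining points.
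\end{proof}

From now on $L$ is fixed, and is large enough for Steps 3 and 4.

\medskip\noindent{\bf Step 5.} Find the solid tori.

For $1\le j\le r$, let $Z_j$ be the interior of the union of $W$ and the copies of $C$ attached along the planes $g^k\bdy V_j$, $k\in\mathbb Z$. Its complement is a disjoint union of half-spaces, so $Z_j$ is convex. It contains $A$ and the segment $x_{j,0}x_{j,m}$.

The quotient $Z_j/\langle g\rangle$ is the open subset of $N$ that remains when the other $r$ gluing planes are deleted. Each plane perpendicular to $A$ meets $Z_j$ in a convex neighborhood of a point of $A$, so $Z_j/\langle g\rangle$ is an open solid torus with core $A/\langle g\rangle$. Inside it choose a compact solid torus $Y_j^\infty$ with the same core, containing the image of $x_{j,0}x_{j,m}$ in its interior.

Choose $h_j\in H$ with $h_jp=x_{j,0}$, for $0\le j\le r$. For $j\ge1$, the image of $\pi_1(Y_j^\infty,b)$ in $H$ is generated by $g_j=h_j^{-1}gh_j$. The axis of $g_j$ lies in the copy of $W$ that is attached along $\bdy E_j$ to the copy of $C$ containing $p$. These axes are distinct, so
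\begin{equation}\label{eq:distinct}
g_j\ne g_{j'}^{\pm1}\qquad\text{for }j\ne j'.
\end{equation}

This completes the construction.

\begin{thm}\label{thm:main}
Suppose $m\ge2$ and $r\ge1$. There are infinitely many closed hyperbolic integer homology spheres $M$, each containing a nonempty open set $U$, with the following property. If $\T$ is a Delaunay triangulation of $M$ whose vertex $v$ is in $U$, then $\T$ contains normal tori $F_1,\dots,F_r$, no two of them normally isotopic, such that
\begin{enumerate}
\item[i)] $F_j$ bounds a solid torus $Y_j$ containing $v$, and
\item[ii)] the winding number in $Y_j$ of every edge of $\T$ that lies in $Y_j$ is divisible by $m$.
\end{enumerate}
Such a triangulation exists for almost every $v\in U$. It is a straight one-vertex triangulation, and it is not 1--efficient.
\end{thm}

\begin{proof}
By Theorems \ref{thm:PS} and \ref{thm:Th}, there are closed hyperbolic integer homology spheres $M_i=\Hy/\Gamma_i$ converging geometrically to $N$. Their volumes tend to infinity, since $N$ has infinite volume, so infinitely many of them are distinct.

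Let $p_i\to p$ be any sequence, and let $\T_i$ be a Delaunay triangulation determined by $\Gamma_ip_i$. We show that the required tori exist in $\T_i$ for all large $i$. The same argument applies along any subsequence of the $M_i$. It follows that there is a neighborhood of $p$ such that, for large $i$, every base point in this neighborhood has the required property. Its image in $M_i$ is the set $U$.

Let $g^{(i)}\to g$ and $h_j^{(i)}\to h_j$ be the elements of $\Gamma_i$ given by (G1), and set
\[
x^{(i)}_{j,k}=\bigl(g^{(i)}\bigr)^kh_j^{(i)}p_i .
\]
For fixed $j$ and $k$, these points converge to $x_{j,k}$. In what follows, $1\le j\le r$ and $i$ is large.

\smallskip\noindent\emph{The segment $x^{(i)}_{j,0}x^{(i)}_{j,m}$ is an edge.}
By Lemma \ref{lem:far}, a closed ball slightly larger than $B_j$ still meets $Hp$ only in $x_{j,0}$ and $x_{j,m}$. By (G1), it meets $\Gamma_ip_i$ only in $x^{(i)}_{j,0}$ and $x^{(i)}_{j,m}$. The plane bisecting these two points contains a point converging to $o_j$. The ball centered at this point, with boundary through the two points, converges to $B_j$. So Lemma \ref{lem:edges}(a) applies. Denote the resulting edge of $\T_i$ by $e_j$. It is not null-homotopic, since its lift has distinct ends.

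\smallskip\noindent\emph{If $m$ does not divide $k$, then $x^{(i)}_{j,0}x^{(i)}_{j,k}$ is not an edge.}
The translation length of $g^{(i)}$ converges to $\tau>0$. So there is a $K$, independent of $i$, such that Lemma \ref{lem:edges}(c) gives the claim whenever $|k|\ge K$. For each of the finitely many remaining $k$, Lemma \ref{lem:block} provides a positive vector that is a finite linear combination of the points $x_{j',l}$. Positivity is an open condition, so the same combination of the points $x^{(i)}_{j',l}$ is positive. Now Lemma \ref{lem:edges}(b) applies.

\smallskip\noindent\emph{The tori.}
By (G2), the solid torus $Y^\infty_j$ embeds in $M_i$, with a lift converging to the identity. The image is a solid torus containing $e_j$ in its interior. The component of its preimage in $\Hy$ that contains $x^{(i)}_{j,0}$ has stabilizer $\langle g^{(i)}\rangle$. By Lemma \ref{lem:normal}, an ambient isotopy fixed on $e_j$ takes it to a solid torus $Y_j$ whose boundary $F_j$ is normal. The isotopy fixes $v$, so this description of the stabilizer holds for $Y_j$ as well.

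Suppose an edge lies in $Y_j$ and has winding number $k$. Its lift starting at $x^{(i)}_{j,0}$ then ends at $x^{(i)}_{j,\pm k}$. By the previous paragraph of the proof, $m$ divides $k$. This proves i) and ii).

The image of $\pi_1(Y_j,v)$ in $\Gamma_i$ is generated by $(h_j^{(i)})^{-1}g^{(i)}h_j^{(i)}$, which converges to $g_j$. By \eqref{eq:distinct}, these infinite cyclic subgroups are distinct for distinct $j$. A normal isotopy fixes $v$ and preserves the subgroup, so no two of the $F_j$ are normally isotopic.

Finally, $Y_j$ is the side of $F_j$ that contains $v$. Since $m\ge2$, part ii) shows that the edges lying in $Y_j$ do not generate $\pi_1(Y_j,v)$. Thus $F_j$ fails ($*$) and is not edge-linking, so $\T_i$ is not 1--efficient. Delaunay triangulations exist for almost every $v\in U$ by Theorem \ref{thm:exist}.
\end{proof}

\medskip\noindent{\bf Example.} Suppose $m=2$ and $r=1$. Then $c=0$ and $\ve=1/4$, and we may take $\tau=1/5$ and $a=3/2$. The points $x_{1,k}$ zigzag across $A$ in a plane containing $A$. The triangles $x_{1,k-1}x_{1,k}x_{1,k+1}$ project to a M\"obius band in $N$, whose boundary becomes the edge $e_1$. One would expect the loop $x_{1,0}x_{1,1}$ to be an edge too, and the torus about the band would then be edge-linking. But the points $x_{0,k}$ zigzag in the perpendicular plane and are closer to $A$. The segment $x_{0,0}x_{0,1}$ crosses $x_{1,0}x_{1,1}$ on the axis and excludes it from the Delaunay decomposition. The normal torus about the band is present all the same.

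\begin{remark}
Our construction requires a short geodesic. If every closed geodesic in $M$ has length at least $2\log(1+\sqrt2)$, then Lemma \ref{lem:edges}(c) shows that no edge of a Delaunay triangulation of $M$ represents a proper power. We do not know whether Delaunay triangulations are 1--efficient under this hypothesis. We also do not know whether straight one-vertex triangulations are always 0--efficient. Theorem \ref{thm:main} does not say that the manifolds constructed have no 1--efficient triangulation. It says that straightness, even together with the Delaunay condition, does not guarantee 1--efficiency.
\end{remark}

\end{document}
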